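\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tinf}{t_{\infty}}
\newcommand{\tsp}{t_{\mathrm{sp}}}
\newcommand{\env}{^{\mathrm{env}}}
\newcommand{\srw}{^{\mathrm{srw}}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{Cap}

\title{Sharp Mixing of Random Walks on Dynamical Percolation and\\ Random Cluster Models on Vertex-Transitive Graphs}
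\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walker moves along the open edges of an $n$-vertex graph while the edges are updated at rate $\mu$ by random cluster Glauber dynamics. We determine how much the environment slows the walker, on every vertex-transitive graph of bounded degree and for every $\mu$. When the environment dominates a supercritical percolation, the relaxation time of the joint process is, up to constants, the \emph{sum} of the relaxation times of the environment and of simple random walk. When the environment is subcritical, the second term is \emph{multiplied} by $1+1/\mu$.

For dynamical percolation with $\mu\le1$ this covers the whole of both phases, and we also find the order of the uniform mixing time. If $T$ is the uniform mixing time of simple random walk, it is $T+(\log n)/\mu$ in the supercritical phase and $T/\mu$ in the subcritical phase. The bound $O(T/\mu)$ holds at every density, as conjectured by Hermon and Sousi. The main ingredient is a comparison between the averaged resolvent of supercritical percolation and the resolvent of the underlying graph, proved by a differential inequality.
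\end{abstract}

\section{Introduction}

The mixing time of a random walk controls the cost of many sampling and exploration procedures, and on a fixed graph it can be estimated from spectral and geometric data. Much less is known when the links of the graph come and go. Sharp results in that setting mostly concern particular graphs, and their proofs use the particular geometry. This paper gives formulas, valid on all vertex-transitive graphs of bounded degree, that express the mixing of the dynamic walk through that of the static one.

Let $G=(V,E)$ be a connected $d$-regular graph with $n\ge3$ vertices, and let $p\in(0,1)$ and $q,\mu>0$. The state of the process is a pair $(\eta_t,X_t)$, where the \emph{environment} $\eta_t\subseteq E$ is the set of open edges and $X_t\in V$ is the walker. Each edge $e$ is updated at rate $\mu$. It becomes open with probability $p$ if its endpoints are connected in $\eta_t\setminus\{e\}$, and with probability $\hat p=p/(p+q(1-p))$ if they are not. Write $\pmin$ and $\pmax$ for the smaller and the larger of $p$ and $\hat p$. At rate $1$ the walker selects a uniformly random incident edge of $G$ and crosses it if it is open. The case $q=1$ is \emph{dynamical percolation}.

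The environment is reversible for the random cluster measure
\[\pi(\eta)\propto p^{|\eta|}(1-p)^{|E\setminus\eta|}q^{\#\{\text{clusters of }\eta\}},\]
and the joint process is reversible for the product $\nu$ of $\pi$ and the uniform measure on $V$. Let $\trel$ be the inverse spectral gap of the joint process and $\tmix$ its total variation mixing time. Let $\tinf$ be its \emph{uniform mixing time}, the first time at which the density with respect to $\nu$ lies in $[\frac34,\frac54]$ everywhere, from every starting state. The superscripts ``env'' and ``srw'' denote the same quantities for the environment alone and for rate-$1$ simple random walk on $G$.

Galanis, Goldberg and Mifsud~\cite{GGM} proved that on random regular graphs, a subcritical environment with $\mu=\Omega(\log n)$ costs the walk only a constant factor. They asked what happens for slower environments. On a general graph there are two natural guesses. If the open clusters are small, the walker must wait for an update after every few steps, so its time scale should be multiplied by $1/\mu$. If there is a giant cluster, the walker can enter it and then travel without waiting, so the cost should only be additive. The second guess is much harder to justify, since it requires the giant cluster to conduct as well as $G$ does, up to a constant. On the torus one can use renormalisation, but nothing of that kind is available on, say, a Cayley graph of exponential growth.

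Our main result confirms both guesses. Let $\PP_s$ denote Bernoulli bond percolation with parameter $s$, and let $K_x$ be the open cluster of $x$. Following the convention of Easo and Hutchcroft~\cite{EH} for finite graphs, call the model \emph{$\varepsilon$-supercritical} if $\pmin>\varepsilon$ and $\PP_{\pmin-\varepsilon}[|K_x|\ge\varepsilon n]\ge\varepsilon$ for all $x$. Call it \emph{$\chi$-subcritical} if $\EE_\pi|K_x|^3\le\chi$ for all $x$.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $p\in(0,1)$ and $q,\varepsilon,\chi,b>0$. The following hold for every connected vertex-transitive graph of degree $d$ and every $\mu>0$, with implied constants that depend only on the fixed parameters.
\begin{enumerate}[(i)]
\item If the model is $\varepsilon$-supercritical, then $\trel\asymp\trel\env+\trel\srw$. If also $\trel\env\le b/\mu$, then
\[\tinf\asymp\tinf\env+\tinf\srw+\mu^{-1}\log n.\]
\item If the model is $\chi$-subcritical, then $\trel\asymp\trel\env+(1+\mu^{-1})\,\trel\srw$. If also $\trel\env\le b/\mu$, then
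\[\tinf\asymp\tinf\env+(1+\mu^{-1})\,\tinf\srw.\]
\end{enumerate}
\end{theorem}

The formulas for $\trel$ assume nothing about how fast the environment mixes. For $q=1$ we have $\trel\env=1/\mu$, and the change between the two behaviours happens exactly at the percolation threshold.

\begin{corollary}\label{cor:perc}
Let $(G_k)$ be finite connected vertex-transitive graphs of degree $d$ that converge locally to an infinite graph $H$. Suppose that no subsequence, rescaled by the diameters, converges to a circle in the Gromov--Hausdorff sense. Let $q=1$ and fix $p\in(0,1)$. Then, uniformly over large $k$ and $\mu\in(0,1]$,
\begin{align*}
\trel&\asymp\trel\srw/\mu, & \tinf&\asymp\tinf\srw/\mu &&\text{if }p<p_c(H),\\
\trel&\asymp\trel\srw+1/\mu, & \tinf&\asymp\tinf\srw+(\log n)/\mu &&\text{if }p>p_c(H).
\end{align*}
\end{corollary}

For example, the lamplighter graph over a cycle of length $k$ has $\tinf\srw\asymp k^3$~\cite{PR} and $\log n\asymp k$. So $\tinf$ drops from order $k^3/\mu$ to order $k^3+k/\mu$ as $p$ crosses the threshold.

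We also prove that the multiplicative slowdown is the worst possible, whatever the parameters. Here $\tsp$ is the spectral profile bound for simple random walk, recalled in Section~\ref{sec:overview}.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that the following hold for all $p,q,\mu$ and every connected regular graph, of any degree.
\begin{enumerate}[(a)]
\item $\trel\le\trel\env+C(1+\mu^{-1})\,\trel\srw/\pmin$ and $\tmix\le C\big(\tmix\env+(1+\mu^{-1})\,\tsp/\pmin\big)$.
\item If the graph is vertex-transitive, then $\tinf\le C\big(\tinf\env+(1+\trel\env)\,\tinf\srw/\pmin\big)$.
\end{enumerate}
\end{theorem}

For $q=1$ and $\mu\le1$, part (b) gives $\tinf\le C(\mu p)^{-1}\tinf\srw+C\mu^{-1}|\log(1-p)|$. Hermon and Sousi~\cite[Section 1.1, (5)]{HS} conjectured this inequality, with a constant depending on the degree. On random regular graphs, part (a) and~\cite{BG} give $\tmix=O((1+\mu^{-1})\log n)$ in the regime of~\cite{GGM}, for every $\mu$. On the torus of side $\ell$, part (a) and~\cite{GS} give $\tmix=O((1+\mu^{-1})\ell^2)$ for all $q\ge1$ and all subcritical $p$. Lelli and Stauffer~\cite{LS} needed $p$ to be small.

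Two limitations should be noted. For $q\ne1$, our supercritical condition is stronger than the existence of a giant cluster under $\pi$, so there may be an interval of $p$ where only Theorem~\ref{thm:all} applies. Also, Hermon and Sousi conjectured a total variation version of Theorem~\ref{thm:all}(b), which we do not prove.
\vskip 0.2cm

\noindent\textbf{Related Work.}
Random walk on dynamical percolation was introduced by Peres, Stauffer and Steif~\cite{PStS}, who settled the subcritical torus. For the supercritical torus, Peres, Sousi and Steif~\cite{PSoS} obtained an additive bound for the walker coordinate, up to polylogarithmic factors, when the giant cluster has density above $1/2$. Gu, Jiang, Peres, Shi, Wu and Yang~\cite{Gu1,Gu2} studied the displacement of the walker on $\mathbb Z^d$ and on nonamenable graphs. The random cluster version of the model is due to Lelli and Stauffer~\cite{LS}.

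The closest work is that of Hermon and Sousi~\cite{HS}, for $q=1$. On general graphs they bounded $\trel$ by a multiple of $\trel\srw/(\mu p)$, and $\tinf$ in terms of $\tsp/(\mu p)$. They proved matching lower bounds in the subcritical phase on transitive graphs of moderate growth. Their upper bounds do not distinguish the two phases.

Our supercritical analysis builds on the proof of supercritical sharpness for infinite transitive graphs by Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST}. Lemmas~\ref{lem:separation} and~\ref{lem:tail} are finite-volume adaptations of their ideas. Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven~\cite{DLRSV} have since shown that infinite clusters inherit the anchored isoperimetry of the graph. Isoperimetry cannot give Theorem~\ref{thm:main} by itself, because Cheeger's inequality loses a square. Lemma~\ref{lem:high} is what avoids this loss.

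\section{Proof Overview}\label{sec:overview}

We write $B_r(x)$ for the ball of radius $r$ in $G$, $D$ for the diameter, and $\partial U$ for the edge boundary of $U\subseteq V$. Inner products and norms on $\mathbb R^V$ use counting measure, and $\nabla_ef=|f(x)-f(y)|$ for $e=xy$. For $\eta\subseteq E$ let
\[L_\eta f(x)=\frac1d\sum_{y:\,xy\in\eta}(f(x)-f(y)),\qquad \cE_\eta(f)=\langle f,L_\eta f\rangle=\frac1d\sum_{e\in\eta}(\nabla_ef)^2,\]
and let $L=L_E$. Inequalities between operators refer to quadratic forms, so $0\le L_\eta\le L\le2$. The eigenvalues of an operator $N$ are $\gamma_1(N)\le\gamma_2(N)\le\cdots$.

Let $-\cA$ be the generator of the environment. The joint process has generator $-\cH$, where $\cH=\cA+L_\eta$ acts on functions $F(\eta,x)=F_\eta(x)$ with inner product $\EE_\pi\langle F_\eta,F'_\eta\rangle$. The constants $c,C>0$ may change from line to line. Unless called absolute, they depend on the fixed parameters of Theorem~\ref{thm:main}.

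For a symmetric generator $-N$ on $V$, let $\Lambda_N(r)$ be the infimum of $\langle f,Nf\rangle/\|f-\bar f\|^2$ over nonconstant $f\ge0$ supported on at most $rn$ vertices, where $\bar f$ is the mean of $f$. Goel, Montenegro and Tetali~\cite[Theorem 1.1]{GMT} showed that the uniform mixing time of this chain is at most
\[\tsp(N)=\int_{4/n}^{16}\frac{2\,\mathrm dr}{r\Lambda_N(r)}.\]
We put $\tsp=\tsp(L)$.
\vskip 0.2cm

\noindent\textbf{High-Level Strategy.}
We do not follow trajectories of the walker. We compare $\cH$ with a product chain, in which the environment runs alongside an independent walk on $V$ with a deterministic generator $-M$. This bounds every eigenvalue of $\cH$ from below, and symmetry converts eigenvalue bounds into mixing from the worst starting state. The operator $M$ is defined by static Bernoulli percolation, so the dependence between edges plays no further role. Most of the work goes into showing that, in the supercritical phase, $M$ is as good as $L$ at low frequencies.

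\paragraph{Averaging out the environment.}
Let $s=\pmin$ and $m=\min\{1,1/\trel\env\}$.

\begin{definition}[The effective generator $M$]
For $\eta\subseteq E$ and $g\in\mathbb R^V$ let
\[Q_\eta(g)=\min_{f}\big\{\cE_\eta(f)+m\|f-g\|^2\big\}=\Big\langle g,\frac{mL_\eta}{m+L_\eta}\,g\Big\rangle.\]
The minimiser is $f_\eta=m(m+L_\eta)^{-1}g$. Let $M$ be the symmetric operator with $\langle g,Mg\rangle=\EE_sQ_\eta(g)$.
\end{definition}

The quantity $Q_\eta(g)$ is increasing in $\eta$. We have $M=m\,(I-\EE_s[m(m+L_\eta)^{-1}])$, and the matrix inside the expectation is stochastic, so $-M$ is a Markov generator. Since $m+L_\eta\le3$,
\begin{equation}\label{eq:crude}
Q_\eta(g)\ge\tfrac m3\,\cE_\eta(g)\qquad\text{and}\qquad \tfrac{ms}{3}\,L\le M\le m.
\end{equation}

\begin{lemma}\label{lem:sandwich}
On every connected regular graph, $\frac13(\cA+M)\le\cH\le\cA+L$.
\end{lemma}

\begin{definition}[The trace time $\tau$]
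For an irreducible reversible generator $-N$, let $\tau(N)=\min\{t:\Tr e^{-tN}\le\frac54\}$.
\end{definition}

We use the following elementary facts. By the min-max principle, $N\ge cN'$ implies $\tau(N)\le\tau(N')/c$. Squaring the terms of the trace gives $\Tr e^{-2\tau(N)N}\le\frac{17}{16}$. Hence the trace time of a product of two chains lies between the larger of their trace times and twice that value. The trace is the stationary average of the diagonal densities, so $\tau(N)$ is at most the uniform mixing time. On a vertex-transitive graph $\tau(L)=\tinf\srw$, because the largest deviation of the density from $1$ occurs on the diagonal.

The joint process is far from transitive, and the walker may start in a trap. The next lemma shows that its trace time still controls the worst case.

\begin{lemma}\label{lem:worst}
If $G$ is vertex-transitive, then $\tinf\le2\tau(\cH)+2\tinf\env+\trel\env\log(2n)$.
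\end{lemma}

\paragraph{The effective generator in the supercritical phase.}
We split transitive graphs into two classes, using results of Tessera and Tointon~\cite{TT}. The details are in Appendix~\ref{app:geometry}.

\begin{lemma}\label{lem:dichotomy}
There are $c,a>0$, depending only on $d$, such that every finite connected vertex-transitive graph of degree $d$ satisfies at least one of the following.
\begin{enumerate}
\item[(H)] $|B_r(x)|\ge cr^3$ for $1\le r\le D$, and $|\partial U|\ge c|U|^{2/3}$ whenever $|U|\le n/2$.
\item[(M)] $|B_r(x)|\ge cn(r/D)^a$ for $1\le r\le D$.
\end{enumerate}
\end{lemma}

The following lemma, proved in Section~\ref{sec:high}, is the heart of the paper. The operator $\min\{m,L\}$ is defined by functional calculus. The reverse inequality $M\le\min\{m,L\}$ always holds, so the lemma identifies $M$ up to constants.

\begin{lemma}\label{lem:high}
Let $G$ be vertex-transitive and satisfy (H). If the model is $\varepsilon$-supercritical and $n$ is sufficiently large, then $M\ge c\min\{m,L\}$, for every value of $m\in(0,1]$.
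\end{lemma}

Under (M), known as moderate growth, Cheeger's inequality loses nothing and a comparison of cuts is enough. This is done in Section~\ref{sec:moderate}.

\begin{lemma}\label{lem:moderate}
Let $G$ be vertex-transitive and satisfy (M). If the model is $\varepsilon$-supercritical and $n$ is sufficiently large, then
\begin{equation}\label{eq:key}
\gamma_2(M)\ge c\min\{m,\gamma_2(L)\}\qquad\text{and}\qquad\tau(M)\le C\big(\tinf\srw+m^{-1}\log n\big).
\end{equation}
\end{lemma}

\paragraph{Slow modes in the subcritical phase.}
When clusters are small, every slow mode of simple random walk yields a mode of the joint process whose rate is multiplied by at most $C\mu$. Lemma~\ref{lem:sub} is proved in Section~\ref{sec:product}, together with Lemmas~\ref{lem:sandwich} and~\ref{lem:worst}.

\begin{lemma}\label{lem:sub}
If the model is $\chi$-subcritical and $\gamma_k(L)\le1/(2d\chi)$, then $\gamma_k(\cH)\le2d\chi\mu\,\gamma_k(L)$.
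\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:perc} and Theorem~\ref{thm:all}}

Theorem~\ref{thm:all}(a) has a short independent proof, given in Appendix~\ref{app:all}. From now on in this section $G$ is vertex-transitive. Lemmas~\ref{lem:sandwich} and~\ref{lem:worst} give, with $C$ absolute,
\begin{equation}\label{eq:upper}
\trel\le3\max\{\trel\env,1/\gamma_2(M)\},\qquad \tinf\le C\big(\tinf\env+\tau(M)+\trel\env\log n\big).
\end{equation}
The upper bound in Lemma~\ref{lem:sandwich}, and projection onto the environment, give
\begin{equation}\label{eq:lower}
\trel\ge\max\{\trel\env,\trel\srw\},\qquad\tinf\ge\max\{\tinf\env,\tinf\srw\}.
\end{equation}
Simple random walk stays put until time $t$ with probability $e^{-t}$. A walker whose incident edges are initially closed stays put with probability at least $e^{-d\mu t}$. Therefore
\begin{equation}\label{eq:trap}
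\tinf\srw\ge\log(4n/5),\qquad\tinf\ge(d\mu)^{-1}\log(4n/5).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
By~\eqref{eq:crude}, $\tau(M)\le3\tinf\srw/(m\pmin)$. Substitute this in~\eqref{eq:upper}, and bound $\log n$ using~\eqref{eq:trap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We first check that~\eqref{eq:key} always holds. For bounded $n$ it follows from~\eqref{eq:crude}, and under (M) it is Lemma~\ref{lem:moderate}. Under (H), Lemma~\ref{lem:high} gives $\gamma_k(M)\ge c\min\{m,\gamma_k(L)\}$ for all $k$. Hence $\Tr e^{-tM}\le\Tr e^{-ctL}+ne^{-cmt}$, which gives~\eqref{eq:key}.

The upper bounds follow from~\eqref{eq:key} and~\eqref{eq:upper}, since $1/m\le1+\trel\env$, $\trel\srw\ge\frac12$ and $\log n\le C\tinf\srw$. The lower bounds are~\eqref{eq:lower} and~\eqref{eq:trap}.

(ii) The upper bounds are in Theorem~\ref{thm:all}. In view of~\eqref{eq:lower}, it remains to show that $\trel\ge c\,\trel\srw/\mu$ and $\tinf\ge c\,\tinf\srw/\mu$. Put $\chi'=2d\chi$. If $\trel\srw\ge\chi'$, the first bound is Lemma~\ref{lem:sub} with $k=2$. Otherwise it follows from $\trel\env\ge\pmin(1-\pmax)/\mu$, which is obtained by taking the state of one edge as a test function. For the second bound, Lemma~\ref{lem:sub} gives
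\[\Tr e^{-tL}\le\Tr e^{-t\cH/(\chi'\mu)}+ne^{-t/\chi'}.\]
The right side is at most $\frac{17}{16}+\frac18$ at $t=2\chi'\mu\,\tau(\cH)+\chi'\log(8n)$. So $\tinf\srw\le C(\mu\tinf+\log n)\le C\mu\tinf$, by~\eqref{eq:trap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perc}]
For $q=1$ the environment is a product of two-state chains. Thus $\trel\env=1/\mu$ and $\tinf\env\le C\mu^{-1}\log\frac{n}{p(1-p)}$, with $C$ absolute. It remains to check the hypotheses of Theorem~\ref{thm:main}.

Under our assumptions, Easo~\cite[Theorem 1.1]{Easo} proved that $p_c(H)$ is the threshold for a giant cluster. In particular, for each $p'>p_c(H)$ there is $\alpha>0$ such that $G_k$ has a cluster of size at least $\alpha n$ with $\PP_{p'}$-probability tending to $1$. By transitivity, every $p>p_c(H)$ is therefore $\varepsilon$-supercritical for some $\varepsilon$ and all large $k$.

If $p<p_c(H)$, then by~\cite{DT} there is a finite set $S\ni o$ in $H$ with
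\[\varphi:=p\sum_{xy\in\partial S,\ x\in S}\PP_p[o\leftrightarrow x\text{ in }S]<1.\]
This condition is local, so it holds in $G_k$ for large $k$, where it implies $\EE_p|K_o|\le|S|/(1-\varphi)$ as in~\cite{DT}. The tree-graph inequality $\EE_p|K_o|^3\le3(\EE_p|K_o|)^5$ of~\cite{AN} completes the proof.
\end{proof}

\section{Comparison with a product chain: Lemmas~\ref{lem:sandwich}, \ref{lem:worst} and~\ref{lem:sub}}\label{sec:product}

For a function $F$ on the joint state space let $g=\EE_\pi F_\eta$. The Poincar\'e inequality of the environment, applied at each vertex, gives
\begin{equation}\label{eq:poincare}
\EE_\pi\|F_\eta-g\|^2\le\trel\env\langle F,\cA F\rangle.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
The upper bound holds because $L_\eta\le L$. Under $\pi$, each edge is open with probability at least $s$ given all the others, so $\pi$ stochastically dominates $\PP_s$. Taking $f=F_\eta$ in the definition of $Q_\eta(g)$ and using~\eqref{eq:poincare},
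\[\langle g,Mg\rangle\le\EE_\pi Q_\eta(g)\le\EE_\pi\cE_\eta(F_\eta)+m\,\EE_\pi\|F_\eta-g\|^2\le\langle F,\cH F\rangle.\]
Since $F_\eta-g$ has mean zero and $M\le m$,
\[\langle F,MF\rangle=\langle g,Mg\rangle+\EE_\pi\langle F_\eta-g,M(F_\eta-g)\rangle\le\langle F,\cH F\rangle+\langle F,\cA F\rangle.\]
Hence $\cA+M\le\cH+2\cA\le3\cH$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:worst}]
Let $h_t(z,z')$ be the transition density with respect to $\nu$, and let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. Put $\tau=\tau(\cH)$ and $\varphi(z)=\|h_\tau(z,\cdot)-1\|_\nu$. Then $\|\varphi\|_\nu^2=\Tr e^{-2\tau\cH}-1\le\frac1{16}$.

Call $F$ \emph{invariant} if it is unchanged when an automorphism of $G$ is applied to both $\eta$ and $x$. The function $\varphi$ is invariant, and $\cH$ preserves invariance. For invariant $F$, transitivity makes $g=\EE_\pi F_\eta$ constant. So~\eqref{eq:poincare} shows that $\cH\ge1/\trel\env$ on invariant functions of mean zero. With $u=\frac12\trel\env\log(2n)$ it follows that
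\[e^{-u\cH}\varphi=\EE_\nu\varphi+\psi,\qquad \EE_\nu\varphi\le\tfrac14,\qquad\|\psi\|_\nu\le\tfrac14(2n)^{-1/2}.\]

At time $u_0=\tinf\env$ the environment has density at most $2$. Hence $h_{u_0}\le2n$, and $\|h_{u_0}(z,\cdot)\|_\nu\le\sqrt{2n}$ for all $z$. Cauchy--Schwarz now gives $e^{-(u_0+u)\cH}\varphi\le\frac12$ everywhere. By the Markov property and convexity of the norm, $\|h_T(z,\cdot)-1\|_\nu\le\frac12$ for all $z$, where $T=u_0+u+\tau$. Reversibility and Cauchy--Schwarz give $|h_{2T}-1|\le\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
As in the subcritical lower bound of~\cite{HS}, we use test functions that are constant on clusters. Given $g\in\mathbb R^V$, let $F_\eta(x)$ be the average of $g$ over $K_x$. Then $L_\eta F_\eta=0$. For a cluster $K$, Cauchy--Schwarz along open paths gives
\[v_K:=\sum_{x\in K}(g(x)-F_\eta(x))^2\le|K|^2\sum_{e\in\eta,\ e\subseteq K}(\nabla_eg)^2.\]
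Closing an edge $e$ of $K$ changes $F_\eta$ only if $e$ is a bridge. There are fewer than $|K|$ bridges, and for each of them $\|F_\eta-F_{\eta\setminus\{e\}}\|^2\le v_K$. Edges close at rate at most $\mu$, so
\[\langle F,\cH F\rangle\le\mu\,\EE_\pi\sum_K|K|v_K\le d\chi\mu\,\cE_E(g),\qquad \|g\|^2-\langle F,F\rangle=\EE_\pi\sum_Kv_K\le d\chi\,\cE_E(g).\]
If $g$ is in the span of the first $k$ eigenvectors of $L$, the second bound gives $\langle F,F\rangle\ge\frac12\|g\|^2$. So the linear map $g\mapsto F$ is injective on this span, and the min-max principle applies.
\end{proof}

\section{Cuts in supercritical percolation}\label{sec:cuts}

In Sections~\ref{sec:cuts}--\ref{sec:moderate}, $G$ is vertex-transitive, the model is $\varepsilon$-supercritical, and $n$ is sufficiently large. Only Bernoulli percolation appears in these sections. Put $\sigma=\varepsilon/10$ and $s_j=s-(5-j)\sigma$, and note that $\sigma\le s_0$. The next lemma is proved in Appendix~\ref{app:seed}.

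\begin{lemma}\label{lem:seed}
For every $\delta>0$ there is $\rho$ such that, if $n\ge\rho$, each ball $B_\rho(x)$ meets a cluster of size at least $\varepsilon n$ with $\PP_{s_0}$-probability at least $1-\delta$.
\end{lemma}

\begin{definition}[$\Psi_\eta$ and the graph $G^+$]
For $A\subseteq V$, $w:V\to(0,1]$ and $\eta\subseteq E$, let
\[\Psi_\eta(A,w)=\min_{U\subseteq V}\Big\{|\partial U\cap\eta|+\sum_{x\in U\triangle A}w(x)\Big\}.\]
Form $G^+$ by adding two vertices $\ga,\gb$ to $G$, and for each $x\in V$ a \emph{ghost edge} of weight $w(x)$. This edge joins $x$ to $\ga$ if $x\in A$, and to $\gb$ otherwise. Edges of $G$ have weight $1$.
\end{definition}

Thus $\Psi_E(A,w)$ is the least weight of a cut between $\ga$ and $\gb$.

\begin{lemma}\label{lem:separation}
There are $c>0$ and $\lambda_0\ge1$ such that the following holds for all $A\subseteq V$ and $w:V\to[\lambda_0/n,1]$. Open the edges of $G$ with probability $s_2$ and the ghost edge at $x$ with probability $1-e^{-2w(x)}$, all independently. Then $\PP[\ga\not\leftrightarrow\gb]\le e^{-c\Psi_E(A,w)}$.
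\end{lemma}

The three layers of randomness below, and the use of open balls lying midway between two sets, come from~\cite{DERST}. We let the exploration continue after a failed attempt, and account for the failures with a supermartingale.

\begin{proof}
Let $\alpha=\log(1-\sigma)/\log(1-s_0)\in(0,1]$. Choose $\delta$ and $\lambda_0\ge1$ with $\delta^\alpha+e^{-\lambda_0\varepsilon}\le1/256$, and take $\rho$ from Lemma~\ref{lem:seed}. Write $B(x)=B_\rho(x)$ for $x\in V$, and $B(x)=\{x\}$ for $x\in\{\ga,\gb\}$. For an edge $e=xy$ of $G^+$, the \emph{seed} $S_e$ consists of $e$ and all edges of $G$ inside $B(x)\cup B(y)$. It is a connected graph on $B(x)\cup B(y)$. Let $N=N(d,\rho)$ bound both the number of edges in a seed and the number of seeds containing a given edge.

\emph{Three layers.} Let $\omega\sim\PP_{s_0}$. Let $\zeta$ contain each edge of $G$ with probability $\sigma$, and the ghost edge at $x$ with probability $1-e^{-w(x)}$. Give each edge of $G^+$ a Poisson clock whose rate is $\kappa=\frac12(\sigma/N)^N$ times its weight. All of these are independent. Let $\xi$ be the union of the seeds whose clocks ring by time $1$.

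We claim that $\omega\cup\zeta\cup\xi$ is stochastically dominated by the percolation in the statement. For each pair $(e,e')$ with $e'\in S_e$, toss an independent coin. Its success probability is $\sigma/N$ if $e'\in E$, and $1-e^{-w(x)}\ge w(x)/2$ if $e'$ is the ghost edge at $x$. All the coins of $S_e$ succeed with probability at least $\kappa$ times the weight of $e$, independently over $e$. So $\xi$ is dominated by the set of edges $e'$ that have a successful coin. This set has independent edges. It contains an edge of $G$ with probability at most $\sigma$, and the ghost edge at $x$ with probability $1-e^{-w(x)}$. The claim follows.

\emph{The exploration.} We maintain a set $Z$, initially $\{\ga,\gb\}$, such that $Z\cap V$ is a union of $\omega$-clusters. We will have revealed $\omega$ on the edges with at least one endpoint in $Z$, and $\zeta$ on the edges with both endpoints in $Z$. The remaining variables keep their original product law. Let $\Gamma$ be the graph on $Z$ formed by the revealed open edges and the seeds used so far. Let $X$ be the component of $\ga$ in $\Gamma$. We stop if $\gb\in X$.

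For $T\subseteq Z$, say that $x$ \emph{reaches} $T$ if $B(x)$ meets $T$, or if an edge of $\zeta$ joins $T$ to the $\omega$-cluster of a vertex of $B(x)\setminus Z$. This event is increasing in the unrevealed variables. We show that, given the past,
\begin{equation}\label{eq:reach}
\PP[x\text{ does not reach }Z]\le1/256\qquad\text{for every vertex $x$ of $G^+$}.
\end{equation}
We may assume that $B(x)\cap Z=\emptyset$. Let $K$ be the union of the clusters of $B(x)$ in the graph $G-Z$, and let $J$ be the number of edges of $G$ between $K$ and $Z$. In a fresh percolation on all of $G$, if $|K|<\varepsilon n$ and these $J$ edges are closed, then $B(x)$ meets no cluster of size at least $\varepsilon n$. So $\EE[(1-s_0)^J;|K|<\varepsilon n]\le\delta$. By Jensen's inequality, the probability in~\eqref{eq:reach} is at most
\[\EE\big[(1-\sigma)^Je^{-\lambda_0|K|/n}\big]\le\delta^\alpha+e^{-\lambda_0\varepsilon},\]
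which proves~\eqref{eq:reach}.

Let $U$ be the set of vertices of $G^+$ that reach $X$ with conditional probability at least $15/16$. Then $\ga\in U$ and $\gb\notin U$. By~\eqref{eq:reach} and Harris' inequality, every vertex outside $U$ reaches $Z\setminus X$ with conditional probability at least $15/16$. Call the edges of $G^+$ between $U$ and its complement \emph{active}. Their total weight is at least $\Psi=\Psi_E(A,w)$.

Wait until the clock of an active edge $e$ rings. Then use the seed $S_e$, add the $\omega$-clusters of its vertices to $Z$, and update $\Gamma$, $X$ and $U$. Repeat this until time $1$.

\emph{The supermartingale.} Let $k$ be the number of components of $\Gamma$ containing neither $\ga$ nor $\gb$, and let $W=2^k\,\mathbf 1\{\gb\notin X\}$. Initially $W=1$. Consider a step made at $e=xy$, with $x\in U$ and $y\notin U$. All the new vertices are connected to the seed, so $k$ increases by at most one. With conditional probability at least $7/8$, $x$ reaches $X$ and $y$ reaches $Z\setminus X$. In that case the seed joins $X$ to another component, so either $W$ becomes $0$ or $k$ decreases.

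Each step therefore multiplies $W$ by at most $\frac78\cdot\frac12+\frac18\cdot2<\frac34$ in expectation. Until we stop, steps occur at rate at least $\kappa\Psi$. Hence $\frac{\mathrm d}{\mathrm dt}\EE W_t\le-\frac14\kappa\Psi\,\EE W_t$. Since $\Gamma\subseteq\omega\cup\zeta\cup\xi$, we get $\PP[\ga\not\leftrightarrow\gb]\le\EE W_1\le e^{-\kappa\Psi/4}$.
\end{proof}

\begin{corollary}\label{cor:cuts}
If $|A|\le n/2$ and $\lambda\in(0,1]$ is a constant weight, then $\EE_s\Psi_\eta(A,\lambda)\ge c\,\Psi_E(A,\lambda)$.
\end{corollary}

\begin{proof}
Suppose first that $\lambda\ge\lambda_1:=\lambda_0/n$. We use thinning, as in~\cite{ACCFR}. Keeping each edge of $\eta\sim\PP_s$ with probability $s_2/s$ produces $\PP_{s_2}$. Given $\eta$, a cut attaining $\Psi_\eta(A,\lambda)$ ends up closed, together with its ghost edges, with probability at least $e^{-C\Psi_\eta(A,\lambda)}$. Lemma~\ref{lem:separation} gives $\EE_se^{-C\Psi_\eta(A,\lambda)}\le e^{-c\Psi_E(A,\lambda)}$, and Jensen's inequality gives the claim.

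For $\lambda<\lambda_1$ we have $\Psi_\eta(A,\lambda)\ge(\lambda/\lambda_1)\Psi_\eta(A,\lambda_1)$. As $G$ is connected, $\Psi_E(A,\lambda_1)\ge\min\{1,\lambda_1|A|\}\ge\lambda_1|A|/\lambda_0$. So $\EE_s\Psi_\eta(A,\lambda)\ge c\lambda|A|\ge c\,\Psi_E(A,\lambda)$.
\end{proof}

\section{Lower bounding the effective generator: Proof of Lemma~\ref{lem:high}}\label{sec:high}

In this section we assume (H). Given $g$, we want to build from the random minimisers $f_\eta$ one deterministic function that is close to $g$ and has small energy on \emph{all} of $G$. The obstacle is that $f_\eta$ can vary sharply across closed edges. However, if it takes different values at two nearby vertices that are both well connected, then opening a path between them increases $Q_\eta(g)$. Russo's formula bounds the total of these increases. We first show that well-connected vertices can be found near every vertex.

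\subsection{Vertices of large capacity}

For nonempty $S\subseteq V$, let $K_S$ be the union of the clusters that meet $S$. The next lemma is a finite counterpart of~\cite[Theorem 2]{DERST}. Like the proof there and the one in~\cite{Hut}, ours uses the many chances that a cluster has to escape through sprinkled edges.

\begin{lemma}\label{lem:tail}
There is $c_1>0$ such that $\PP_{s_3}[|K_S|=v]\le e^{-cv^{2/3}}$ for all $S$ and all $1\le v\le c_1n$.
\end{lemma}

\begin{proof}
Take $c_1\le\frac14$ and put $\lambda=\lambda_0v^{2/3}/n\le1$. Colour each vertex green independently with probability $1-e^{-2\lambda}$. For $y\notin Z\subseteq V$, let $h_Z(y)$ be the probability that the cluster of $y$ in $s_2$-percolation on $G-Z$ contains a green vertex. It decreases as $Z$ grows.

Let $|A|=v$, and put $w=1$ on $A$ and $w=\lambda$ elsewhere. Then $\Psi_E(A,w)\ge cv^{2/3}$. Indeed, a set $U$ costs at least $v/2$ if $|U|<v/2$, at least $c(v/2)^{2/3}$ if $v/2\le|U|\le n/2$, and at least $\lambda n/4$ if $|U|>n/2$. Regard the green vertices outside $A$ as those whose ghost edge is open. Let $J$ count the edges of $\partial A$ whose outer endpoint is connected to a green vertex in $G-A$. If all these edges are closed then $\ga\not\leftrightarrow\gb$. So Jensen's inequality and Lemma~\ref{lem:separation} give $(1-s_2)^{\EE J}\le e^{-cv^{2/3}}$. That is,
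\begin{equation}\label{eq:touch}
\sum_{xy\in\partial A,\ y\notin A}h_A(y)\ge c_2v^{2/3},
\end{equation}
where $c_2>0$ does not depend on $c_1$.

Write $\eta\sim\PP_{s_3}$ as $\omega\cup\zeta$, where $\omega\sim\PP_{s_2}$ and $\zeta$ is an independent percolation with parameter at least $\sigma$. Explore $K_S$ as follows. Initially $Z$ is the union of the $\omega$-clusters meeting $S$. While there is an untested edge $xy$ with $x\in Z$ and $y\notin Z$, test whether it belongs to $\zeta$. If it does, add the $\omega$-cluster of $y$ to $Z$ and reveal the colours of that cluster. At the end, $Z=K_S$.

Given the past, a test finds a green vertex with probability at least $\sigma h_Z(y)$. Hence
\[\mathbf 1\{\text{no test has found a green vertex}\}\cdot\exp\Big(\sigma\sum_{\text{tests so far}}h_Z(y)\Big)\]
is a supermartingale, where each term uses the set $Z$ at the time of the test. Every edge of $\partial K_S$ is tested at a time when $Z\subseteq K_S$. So by~\eqref{eq:touch}, the final sum is at least $c_2v^{2/3}$ when $|K_S|=v$. Therefore
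\[e^{-2\lambda v}\,\PP_{s_3}[|K_S|=v]=\PP[|K_S|=v,\ K_S\text{ has no green vertex}]\le e^{-\sigma c_2v^{2/3}}.\]
Since $2\lambda v\le2\lambda_0c_1v^{2/3}$, the lemma follows when $c_1$ is small.
\end{proof}

Define the \emph{capacity} $\capa_\eta(S)=\min\{\cE_\eta(u)+m\|u\|^2:u=1\text{ on }S\}$. It is increasing in $\eta$, and its minimiser takes values in $[0,1]$.

\begin{lemma}\label{lem:capacity}
There is $c_3\in(0,1]$ such that, for all $m\in[1/n,1]$, $t\in[s_3,s]$ and nonempty $S\subseteq V$,
\[\PP_t[\capa_\eta(S)<c_3]\le Ce^{-c|S|^{2/3}}.\]
\end{lemma}

\begin{proof}
By monotonicity we may take $t=s_3$. We pass from cluster tails to isoperimetry as in~\cite{Pete}, and then to capacity by a level-set argument as in~\cite{LMS}.

Call $U\supseteq S$ \emph{attached} if each of its vertices is joined to $S$ by an open path inside $U$. Suppose that some attached set of size $v\le c_1n$ has at most $v^{3/5}$ open boundary edges. Closing them gives a configuration with $|K_S|=v$. This map has at most $(dv+1)^{v^{3/5}}$ preimages per configuration, and it decreases probabilities by a factor of at most $(1-s_3)^{-v^{3/5}}$. By Lemma~\ref{lem:tail}, such a set exists with probability at most $Ce^{-cv^{2/3}}$. Sum over $v\ge|S|$. Outside an event of probability $Ce^{-c|S|^{2/3}}$, we obtain
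\begin{equation}\label{eq:anchored}
|\partial U\cap\eta|\ge|U|^{3/5}\qquad\text{for every attached $U$ with }|U|\le c_1n.
\end{equation}

Assume~\eqref{eq:anchored}, and let $u$ attain $\capa_\eta(S)$. For $\theta\in[\frac12,1)$ the set $U_\theta=\{u>\theta\}$ is attached. Otherwise we could improve $u$ by lowering it to $\theta$ on an open component of $U_\theta$ that misses $S$. If $|U_{1/2}|>c_1n$, then $\capa_\eta(S)\ge mc_1n/4\ge c_1/4$.

Otherwise, let $I_j=\{\theta\in[\frac12,1):2^j\le|U_\theta|<2^{j+1}\}$. The sets $U_\theta$ with $\theta\in I_j$ are nested, so together they touch at most $d2^{j+1}$ edges. By~\eqref{eq:anchored} and Cauchy--Schwarz over these edges,
\[|I_j|\,2^{3j/5}\le\int_{I_j}|\partial U_\theta\cap\eta|\,\mathrm d\theta\le C\,2^{j/2}\sqrt{\cE_\eta(u)}.\]
Summing over $j\ge0$ gives $\frac12=\sum_j|I_j|\le C\sqrt{\cE_\eta(u)}$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:high}}

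\begin{proof}
Suppose first that $m\ge1/n$. Fix $g$, write $Q_\eta=Q_\eta(g)$, and let $\phi(t)=\EE_tQ_\eta$. We will prove that
\begin{equation}\label{eq:ode}
Q_E\le C\big(\phi'(t)+\phi(t)\big)\qquad\text{for all }t\in[s_3,s].
\end{equation}
Fix such a $t$, and put
\[a_e=\EE_t\big[Q_{\eta\cup\{e\}}-Q_{\eta\setminus\{e\}}\big]+\EE_t\,\cE_{\eta\cap\{e\}}(f_\eta).\]
Russo's formula gives $\sum_ea_e\le\phi'(t)+\phi(t)$.

\emph{Opening a path.} Let $P$ be a simple path in $G$ from $z$ to $z'$ with $k$ edges, and let
\[Y_P=Q_{\eta\cup P}-Q_\eta+\cE_{\eta\cap P}(f_\eta).\]
Open the edges of $P$ one at a time. Each intermediate configuration has a law whose density with respect to $\PP_t$ is at most $t^{-k}$. Since $Q_\eta$ is increasing,
\begin{equation}\label{eq:pathmean}
\EE_tY_P\le t^{-k}\sum_{e\in P}a_e.
\end{equation}
Put $f'=f_{\eta\cup P}$ and $h=f'-f_\eta$. Expanding the quadratic functional that defines $Q_\eta$ around its minimiser gives
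\[Q_{\eta\cup P}-Q_\eta=\cE_\eta(h)+m\|h\|^2+\cE_{P\setminus\eta}(f').\]
It follows that $h(z)^2\capa_\eta(\{z\})\le Y_P$, and likewise for $z'$. It also follows that
\[\cE_P(f')\le\cE_{P\setminus\eta}(f')+2\cE_\eta(h)+2\cE_{\eta\cap P}(f_\eta)\le2Y_P,\]
so $(f'(z)-f'(z'))^2\le2dkY_P$. As $f_\eta=f'-h$, we conclude that
\begin{equation}\label{eq:path}
(f_\eta(z)-f_\eta(z'))^2\le3\Big(2dk+\frac1{\capa_\eta(\{z\})}+\frac1{\capa_\eta(\{z'\})}\Big)Y_P.
\end{equation}

\emph{The deterministic function.} Let $\ell(x)$ be the least $r\ge1$ such that $B_r(x)$ contains a vertex $z$ with $\capa_\eta(\{z\})\ge c_3(2d)^{-r}$. Let $z_x$ be the first such vertex in a fixed ordering of $V$. Capacity is subadditive, as one sees by taking the pointwise maximum of the minimisers. Also $|B_r(x)|\le(2d)^r$. So $\capa_\eta(B_r(x))\ge c_3$ implies $\ell(x)\le r$. In particular $\ell(x)\le D$, because $\capa_\eta(V)=mn\ge1$. Lemma~\ref{lem:capacity} and the volume bound in (H) give
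\begin{equation}\label{eq:gauss}
\PP_t[\ell(x)\ge r]\le Ce^{-cr^2}\qquad\text{for all }r\ge1.
\end{equation}
Define $\tilde f(x)=\EE_t[f_\eta(z_x)]$.

\emph{Its energy.} Let $xy\in E$, and let $\mathcal B_r$ be the event that $\max\{\ell(x),\ell(y)\}=r$. On $\mathcal B_r$, the vertices $z_x$ and $z_y$ are joined by a simple path in $B_{r+1}(x)$ with at most $2r+1$ edges. That ball contains at most $C^r$ such paths. Summing~\eqref{eq:pathmean} over all of them and using~\eqref{eq:path},
\[\EE_t\big[(f_\eta(z_x)-f_\eta(z_y))^2;\mathcal B_r\big]\le C^r\sum_{e\subseteq B_{r+1}(x)}a_e.\]
Apply Cauchy--Schwarz on each $\mathcal B_r$ and use~\eqref{eq:gauss}. This gives
\[|\tilde f(x)-\tilde f(y)|\le\sum_{r\ge1}C^re^{-cr^2}\Big(\sum_{e\subseteq B_{r+1}(x)}a_e\Big)^{1/2}.\]
For given $r$, each $a_e$ appears for at most $C^r$ edges $xy$. The triangle inequality in $\ell^2(E)$ therefore yields
\begin{equation}\label{eq:energy}
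\cE_E(\tilde f)\le\Big(\sum_{r\ge1}C^re^{-cr^2}\Big)^2\sum_ea_e\le C\big(\phi'(t)+\phi(t)\big).
\end{equation}

\emph{Its distance from $g$.} On the event $\ell(x)=r$,
\[(f_\eta(z_x)-g(x))^2\le2\sum_{z\in B_r(x)}(f_\eta(z)-g(z))^2+2r\sum_{e\subseteq B_r(x)}(\nabla_eg)^2.\]
Again we apply Cauchy--Schwarz with~\eqref{eq:gauss}, followed by the triangle inequality in $\ell^2(V)$. We obtain
\[m\|\tilde f-g\|^2\le C\big(m\,\EE_t\|f_\eta-g\|^2+m\,\cE_E(g)\big)\le C\phi(t),\]
where the last step uses $\phi(t)\ge\frac{mt}3\cE_E(g)$, from~\eqref{eq:crude}. Since $Q_E\le\cE_E(\tilde f)+m\|\tilde f-g\|^2$, this and~\eqref{eq:energy} prove~\eqref{eq:ode}.

\emph{Conclusion.} The function $\phi$ is nonnegative and increasing. Integrating~\eqref{eq:ode} over $[s_3,s]$ gives $Q_E\le C\phi(s)$. As $g$ was arbitrary,
\[M\ge c\,\frac{mL}{m+L}\ge\frac c2\min\{m,L\}.\]

Finally let $m<1/n$, and write $M_m$ to show the dependence on $m$. The operator $M_m/m=\EE_s[L_\eta/(m+L_\eta)]$ decreases in $m$. So $M_m\ge mnM_{1/n}\ge c\,mn\min\{1/n,L\}$. By (H) and Cheeger's inequality, $\gamma_2(L)\ge cn^{-2/3}\ge1/n$. Hence $mn\min\{1/n,L\}=\min\{m,L\}$, which completes the proof.
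\end{proof}

\section{Graphs of moderate growth: Proof of Lemma~\ref{lem:moderate}}\label{sec:moderate}

Let $R(v)$ be the least $r\ge1$ with $|B_r(x)|\ge\min\{v,n\}$. We use the inequality of Coulhon and Saloff-Coste~\cite{CS}, whose proof for finite transitive graphs is recalled in Appendix~\ref{app:geometry}:
\begin{equation}\label{eq:cs}
|\partial U|\ge\frac{|U|}{2R(2|U|)}\qquad\text{whenever }|U|\le n/2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:moderate}]
Let $1\le v\le n/2$ and $\lambda=\min\{\sqrt m,1/R(3v)\}$. We claim that $\Psi_E(A,\lambda)\ge\lambda|A|/4$ whenever $|A|\le v$. A set $U$ with $|U\triangle A|\ge|A|/2$ costs at least this much. For any other $U$, the smaller of $U$ and $V\setminus U$ has between $|A|/2$ and $3v/2$ vertices, and~\eqref{eq:cs} applies.

Let $g\ge0$ be supported on at most $v$ vertices, and let $f=f_\eta$, so that $\|f\|\le\|g\|$. Use $U=\{f^2>\theta\}$ in the definition of $\Psi_\eta(\{g^2>\theta\},\lambda)$. By Cauchy--Schwarz and $\lambda\le\sqrt m$,
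\[\int_0^\infty\Psi_\eta(\{g^2>\theta\},\lambda)\,\mathrm d\theta\le\sum_{e\in\eta}\nabla_e(f^2)+\lambda\sum_x|f(x)^2-g(x)^2|\le C\sqrt{Q_\eta(g)}\,\|g\|.\]
By Corollary~\ref{cor:cuts} and the claim, the left side has $\PP_s$-expectation at least $c\lambda\|g\|^2$. Hence
\begin{equation}\label{eq:profile}
\langle g,Mg\rangle\ge c\min\{m,R(3v)^{-2}\}\,\|g\|^2.
\end{equation}

Applying~\eqref{eq:profile} to the positive and negative parts of a function with median zero gives $\gamma_2(M)\ge c\min\{m,D^{-2}\}$. Condition (M) gives $R(3v)\le1+CD(v/n)^{1/a}$. Using~\eqref{eq:profile} for $r\le\frac12$ and the spectral gap for $r>\frac12$, we find that
\[1/\Lambda_M(r)\le C\big(m^{-1}+D^2r^{2/a}\big)\qquad\text{for }4/n\le r\le16.\]
Therefore $\tau(M)\le\tsp(M)\le C(m^{-1}\log n+D^2)$.

Since $\trel\srw\le\tinf\srw$, it remains to check that $D^2\le C\trel\srw$. Take $x,y$ at distance $D$, and let $f$ be the distance from $x$. Then $\cE_E(f)\le n/2$. By (M), the balls of radius $\lfloor D/4\rfloor$ around $x$ and $y$ each have at least $cn$ vertices, so $\|f-\bar f\|^2\ge cnD^2$.
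\end{proof}

\appendix

\section{A bound for all parameters: Proof of Theorem~\ref{thm:all}(a)}\label{app:all}

We condition on the environment and use an energy estimate of the kind employed for degenerate time-dependent conductances in~\cite{MO}. Fix the starting state, and let $f_t(y)=\PP[X_t=y\mid(\eta_u)_{u\le t}]-1/n$. Then $\partial_tf_t=-L_{\eta_t}f_t$. For an integer $k\ge0$ put
\[\Delta_k=\|f_k\|^2-\|f_{k+1}\|^2=2\int_k^{k+1}\cE_{\eta_t}(f_t)\,\mathrm dt.\]
Since $L_\eta^2\le2L_\eta$, Cauchy--Schwarz gives $\|f_t-f_k\|^2\le\Delta_k$ for $t\in[k,k+1]$. Therefore
\[\int_k^{k+1}\cE_{\eta_t}(f_k)\,\mathrm dt\le\int_k^{k+1}\big(2\cE_{\eta_t}(f_t)+4\|f_t-f_k\|^2\big)\,\mathrm dt\le5\Delta_k.\]
The environment up to time $k$ determines $f_k$. Given it, each edge is open at time $k+u$ with probability at least $\pmin(1-e^{-\mu u})$. Also $\int_0^1(1-e^{-\mu u})\,\mathrm du\ge\min\{\mu,1\}/3$. With $\beta=\pmin\min\{\mu,1\}/15$, we obtain
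\begin{equation}\label{eq:quenched}
\EE[\Delta_k\mid(\eta_u)_{u\le k}]\ge\beta\langle f_k,Lf_k\rangle.
\end{equation}

Let $W_k=n\|f_k\|^2\le n$ and $w_k=\EE W_k$. The total variation distance of the joint process from $\nu$ at time $t$ is at most that of the environment from $\pi$, plus $\frac12\sqrt{w_{\lfloor t\rfloor}}$. By~\eqref{eq:quenched}, $w_k\le n\exp(-\beta k/\trel\srw)$. The worst-case distance of a reversible chain decays at an exponential rate equal to its spectral gap. Hence $\trel\le\max\{\trel\env,2\trel\srw/\beta\}$.

For the mixing time, \cite[Lemma 2.1]{GMT} gives $\langle f_k,Lf_k\rangle\ge\frac12\Lambda_L(4/W_k)\|f_k\|^2$. The function $\Lambda_L$ is nonincreasing, and $\EE[W_k;W_k\ge w_k/2]\ge w_k/2$. So~\eqref{eq:quenched} implies
\[w_{k+1}\le w_k\big(1-\tfrac\beta4\Lambda_L(8/w_k)\big).\]
As $\Lambda_L\le2$, the sequence $w_k$ spends at most $C/(\beta\Lambda_L(2^{4-j}))$ steps in $(2^{j-1},2^j]$. Sum over $-3\le j\le\lceil\log_2n\rceil$, and recall that $\Lambda_L$ is constant on $[1,\infty)$. We find that $w_k\le\frac1{16}$ for $k\ge C\tsp/\beta$, with $C$ absolute. After time $3\tmix\env$ the environment is within distance $\frac18$ of $\pi$, and the bound on $\tmix$ follows.\qed

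\section{Proof of Lemma~\ref{lem:dichotomy}}\label{app:geometry}

We first prove~\eqref{eq:cs}. Let $r=R(2|U|)$. Choose $x\in V$ uniformly, then $y\in B_r(x)$ uniformly, and then a uniform geodesic from $x$ to $y$, padded to length $r$ by staying at $y$. The law of this path is invariant under automorphisms, so each of its vertices is uniform on $V$. With probability at least $|U|/(2n)$ we have $x\in U$ and $y\notin U$. In that case one of the first $r$ vertices lies in $U$ and has a neighbour outside $U$. This has probability at most $r|\partial U|/n$, which gives~\eqref{eq:cs}.

We use two results from~\cite{TT} about connected vertex-transitive graphs. By Corollary~1.5 there, an absolute constant $C_0$ has the following property: if $|B_r|\le r^3/C_0$ for some $r\ge C_0$, then $|B_{r'}|\le C_0(r'/r)^2|B_r|$ for all $r'\ge r$. By Corollary~2.8 there, if $n\le D^3$ and $D$ is larger than an absolute constant, then (M) holds with absolute constants.

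Suppose that $|B_r|\le r^3/C_0$ for some $r\in[C_0,D]$. Taking $r'=D$ gives $n\le D^2r\le D^3$. Then (M) holds, trivially so if $D$ is bounded. Otherwise $|B_r|\ge cr^3$ for all $1\le r\le D$. This gives $R(v)\le Cv^{1/3}$ for $1\le v\le n$, and~\eqref{eq:cs} gives (H).\qed

\section{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

Let $\mathcal W_y$ be the event that $|K_y|\ge\varepsilon n$, and let $I_e(y)$ be the probability that $e$ is pivotal for it. By Russo's formula and the mean value theorem, there is a parameter $t\in[s-\varepsilon,s_0]$ at which $\sum_eI_e(y)\le2/\varepsilon$. We work under $\PP_t$. By transitivity, $\sum_y\sum_{e\ni z}I_e(y)$ does not depend on $z$. Averaging over $z$ shows that it is at most $4/\varepsilon$. In particular $\sum_yI_e(y)\le4/\varepsilon$ for every edge $e$.

Let $B=B_\rho(x)$, so that $|B|\ge\rho$, and let $Z=|B|^{-1}\sum_{y\in B}\mathbf 1_{\mathcal W_y}$. Then $\EE_tZ\ge\varepsilon$. Put $Z_e=Z(\eta\cup\{e\})-Z(\eta\setminus\{e\})\in[0,1]$ and $b_e=\EE_tZ_e$. We have shown that $\sum_eb_e\le2/\varepsilon$ and $b_e\le4/(\varepsilon\rho)$. Talagrand's inequality~\cite[Theorem 1.5]{Tal} states that
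\[\Var Z\le C\sum_e\frac{\|Z_e\|_2^2}{1+\log(\|Z_e\|_2/\|Z_e\|_1)},\]
where the norms are taken under $\PP_t$, and $C$ is bounded for $t$ in a compact subset of $(0,1)$. Each summand is increasing in $\|Z_e\|_2\in[b_e,\sqrt{b_e}]$. So for $\rho>4/\varepsilon$,
\[\Var Z\le C\sum_e\frac{b_e}{\log(1/b_e)}\le\frac{C}{\log(\varepsilon\rho/4)}.\]
By Chebyshev's inequality, $\PP_t[Z=0]\le\delta$ when $\rho$ is large. By monotonicity the same holds under $\PP_{s_0}$.\qed

\end{document}
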